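# Multi-body lattice energies with fracture: integral representation without structural hypotheses, and stochastic homogenization at infinite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both main theorems of Bach, Braides and Cicalese on free-discontinuity limits of multi-body lattice energies. Their controlled non-convexity hypothesis is superfluous. Monotonicity is not needed for the representation on $SBV^p$, nor on $GSBV^p$ when the cost of a crack is bounded. A counterexample shows that it cannot be dropped in the remaining case. We also prove homogenization for infinite-range, stationary ergodic interactions, assuming only pointwise convergence of the rescaled potentials.

## 1. Known results and what is new

Bach, Braides and Cicalese [BBC] study lattice energies in which each site may interact with the whole configuration. We use the numbering of their arXiv version.

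- **[BBC, Theorem 3.1].** Assume (H1) translation invariance, (H2) monotonicity in all distances $|z(j)-z(l)|$, (H3) a bound on affine maps, (H4) coercivity, (H5) mild non-locality and (H6) controlled non-convexity. Then a subsequence Γ-converges to a free-discontinuity functional.
- **[BBC, Theorem 4.3].** Assume also finite range, periodicity, uniform convergence of the rescaled potentials (Hψ1, Hψ2), and Lipschitz continuity of the limit surface potential on non-constant configurations (Hψ3). Then the limit is given by decoupled bulk and surface cell formulas.

For $n\ge2$, (Hψ3) already excludes the nearest-neighbour weak membrane, whose surface potential counts broken bonds.

To my knowledge these are still the most general results for such energies. The closest related results are the following.

- The Sobolev analogue [BK] also assumes controlled non-convexity.
- Ruf [R] treats stochastic lattices, which are not considered here, for monotone, position-independent potentials of finite range.
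- Kreutz [K] treats scalar truncated quadratic pair potentials of finite range.
- The recent paper [BDSTV] proves compactness and representation for continuum convolution energies, with monotone pair interactions and $p=2$.
- For local continuum functionals, [CDSZ1, CDSZ2] assume continuity and approximate monotonicity in the jump, and [FPS] avoids truncation for bounded surface densities.

The new results are these.

1. Theorem 3.1 of [BBC] holds without (H6). Without both (H2) and (H6) it holds on $SBV^p$, and on the whole domain if the cost of a crack is bounded (Theorem 1). The last restriction cannot be removed (Proposition 2).
2. Homogenization holds at infinite range and for stationary ergodic potentials. It needs neither (H6) nor (Hψ3), and (Hψ1), (Hψ2) are weakened to convergence on each of countably many configurations (Theorem 3). A tightness condition replaces finite range. It is needed only for the upper bound on the surface density, and cannot be omitted there.

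The two main tools are a dyadic telescoping of the range (Lemma 5) and a random rounding that rarely increases a distance (Lemma 8).

## 2. Setting and statements

Let $n,d\ge1$ and $p>1$, and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz open set. The parameter $\varepsilon\in(0,1)$ runs through a sequence tending to $0$. Put
$$A_\varepsilon=\{i\in\mathbb Z^n:\varepsilon i\in A\},\qquad \Lambda_s=\{-s,\dots,s\}^n,\qquad w_\varepsilon(t)=\min\{(t/\varepsilon)^p,1/\varepsilon\}.$$
For $z:\mathbb Z^n\to\mathbb R^d$ and $a\ne b$ in $\mathbb Z^n$, put
$$D_{ab}z(i)=\frac{z(i+b)-z(i+a)}{\varepsilon|b-a|}.$$

The site energies $\phi_i^\varepsilon(z)\in[0,\infty)$, $i\in\Omega_\varepsilon$, depend only on $z|_{\Omega_\varepsilon}$. For $A\subset\Omega$ let
$$F_\varepsilon(z,A)=\varepsilon^n\sum_{i\in A_\varepsilon}\phi_i^\varepsilon(z).$$
We identify $z$ with $x\mapsto z(\lfloor x/\varepsilon\rfloor)$, and write $z_\varepsilon\to u$ if $z_\varepsilon\chi_{\Omega_\varepsilon}\to u\chi_\Omega$ in $L^1(\mathbb R^n)$. The corresponding Γ-liminf and Γ-limsup are $F'(u,A)$ and $F''(u,A)$. Function spaces consist of maps $\Omega\to\mathbb R^d$ unless stated otherwise.

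Our standing hypotheses are the following.

**(A1)** $\phi_i^\varepsilon(z+c)=\phi_i^\varepsilon(z)$ for $c\in\mathbb R^d$, and $\phi_i^\varepsilon(0)\le C_0$.

**(A2)** $\phi_i^\varepsilon(z)\ge c_0\sum_k w_\varepsilon(|z(i+e_k)-z(i)|)$ whenever $i,i+e_1,\dots,i+e_n\in\Omega_\varepsilon$. Here $c_0>0$.

**(A3)** There are $c_s^\varepsilon(a,b)\ge0$, for integers $s\ge0$ and $a\neq b$, such that $z=y$ on $i+\Lambda_s$ implies
$$\phi_i^\varepsilon(z)\le\phi_i^\varepsilon(y)+\sum_{a,b}c_s^\varepsilon(a,b)\Big(1+\min\Big\{|D_{ab}z(i)|^p,\frac{1+|z-y|(i+b)}{\varepsilon}\Big\}\Big).$$
Moreover $\sum_{s,a,b}c_s^\varepsilon(a,b)\le C_0$. For each $\delta>0$, the part of this sum with $\max\{s,|a|,|b|\}>\delta/\varepsilon$ tends to $0$.

For small $\varepsilon$ these follow from (H1), (H3), (H4) and (H5) of [BBC], taking $\alpha=2s+1$ there. We also use two optional hypotheses.

**(M)** $\phi_i^\varepsilon(z)\le\phi_i^\varepsilon(y)$ if $|z(j)-z(l)|\le|y(j)-y(l)|$ for all $j,l\in\Omega_\varepsilon$. This is (H2).

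**(B)** (A3) holds with the term $|z-y|(i+b)$ deleted.

Under (M), truncation shows that our Γ-limits equal those for the $L^1(\Omega)$ convergence used in [BBC].

Let $Q_\rho(x)$ be the open cube of side $\rho$ centred at $x$. Let $Q_\rho^\nu(x)$ be a rotated copy with a face normal to $\nu$, the frame depending measurably on $\nu$. Put $u_{M,x}=M(\cdot-x)$ and $u^\nu_{\zeta,x}=\zeta\chi_{\{(\cdot-x)\cdot\nu\ge0\}}$.

**Theorem 1.** *Assume (A1)–(A3). Along a subsequence, $F_\varepsilon(\cdot,\Omega)$ Γ-converges on $L^1$ to a functional that is infinite outside $GSBV^p$. There are densities $f,g\ge0$ such that, along this subsequence,*
$$F'(u,A)=F''(u,A)=I(u,A):=\int_Af(x,\nabla u)\,dx+\int_{J_u\cap A}g(x,[u],\nu_u)\,d\mathcal H^{n-1}\tag{1}$$
*for every Lipschitz open $A\subset\Omega$ and every $u\in SBV^p$.*

*If (M) or (B) holds, then (1) holds for all $u\in GSBV^p\cap L^1$. Under (M),*
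$$f(x,M)=\limsup_{\rho\to0}\frac{\mathbf m(u_{M,x},Q_\rho(x))}{\rho^n},\qquad g(x,\zeta,\nu)=\limsup_{\rho\to0}\frac{\mathbf m(u^\nu_{\zeta,x},Q^\nu_\rho(x))}{\rho^{n-1}},\tag{2}$$
*where $\mathbf m(\bar u,A)=\inf\{I(v,A):v\in SBV^p,\ v=\bar u\text{ near }\partial A\}$.*

For example, suppose $\phi_i^\varepsilon$ has fixed range $L$ and satisfies (A1), (A2) and
$$\phi_i^\varepsilon(z)\le C\Big(1+\sum_{a,b\in\Lambda_L}w_\varepsilon(|z(i+a)-z(i+b)|)\Big).$$
Then (A3) and (B) are automatic. So in this case translation invariance and growth bounds alone give the full representation.

**Proposition 2.** *For $n=2$, $d=1$, there are energies satisfying (A1)–(A3), and $u\in GSBV^p\cap L^1$, with*
$$F'(u,\Omega)=\infty,\qquad \sup_{0<\rho<1}F''(u,\Omega\setminus\overline{B_\rho(0)})<\infty .$$
*Hence no subsequence satisfies (1) on all of $GSBV^p\cap L^1$.*

### Homogenization

Let $\pi_r$ be the nearest-point projection onto $[-r,r]^n$. A *pattern* is a map $P:\mathbb Z^n\to\mathbb Q^d$ with $P=P\circ\pi_r$ for some integer $r$. There are countably many patterns.

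Let $(S_k)_{k\in\mathbb Z^n}$ be an ergodic measure-preserving action on a probability space. Let the energies depend on a point $\omega$ of that space, with the constants and coefficients in (A1)–(A3) independent of $\omega$. We assume:

**(C)** There are $\psi^b(\omega,P)$ and $\psi^s(\omega,P)$, measurable in $\omega$, such that almost surely, for each pattern $P$ and each $A\Subset\Omega$,
$$\max_{i\in A_\varepsilon}\Big(\big|\phi_i^\varepsilon(\varepsilon P(\cdot-i))-\psi^b(S_i\omega,P)\big|+\big|\varepsilon\phi_i^\varepsilon(P(\cdot-i))-\psi^s(S_i\omega,P)\big|\Big)\to0 .$$

Fix $r\ge1$. A site $j$ is *free* in $U\subset\mathbb R^n$ if $j+[-r,r]^n\subset U$. A configuration *has datum* $\bar y$ if it equals $\bar y$ at all other sites. We identify scalars with multiples of the first basis vector of $\mathbb R^d$, and write $y^{i,r}=y(i+\pi_r(\cdot))$. For rational $M$ and rational $t>0$ define
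$$\beta_r(M)=\lim_{T\to\infty}T^{-n}\inf\Big\{\sum_{i\in Q_T(0)\cap\mathbb Z^n}\psi^b(S_i\omega,y^{i,r}):\ y:\mathbb Z^n\to\mathbb Q^d\text{ has datum }Mj\Big\},$$
$$\gamma_r(t,\nu)=\lim_{T\to\infty}T^{1-n}\inf\Big\{\sum_{i\in Q^\nu_T(0)\cap\mathbb Z^n}\psi^s(S_i\omega,y^{i,r}):\ y:\mathbb Z^n\to\mathbb Q\text{ has datum }t\chi_{\{j\cdot\nu\ge0\}}\Big\},$$
$$f_{\rm hom}(M)=\lim_{r\to\infty}\beta_r(M),\qquad g_{\rm hom}(\zeta,\nu)=\lim_{r\to\infty}\ \sup_{t<|\zeta|}\gamma_r(t,\nu).$$
Finally put
$$\tau_\varepsilon(r)=\sum_{s\ge r}\sum_{a,b}c_s^\varepsilon(a,b),\qquad \tau_\infty=\lim_{r\to\infty}\limsup_{\varepsilon\to0}\tau_\varepsilon(r).$$

**Theorem 3.** *Assume (A1)–(A3), (M) and (C). Almost surely the limits above exist and are deterministic, and $f_{\rm hom}$ extends continuously to $\mathbb R^{d\times n}$. Let $F_{\rm hom}$ be the functional with densities $f_{\rm hom},g_{\rm hom}$ on $GSBV^p\cap L^1$, and $+\infty$ elsewhere. Almost surely:*

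1. *Every subsequential Γ-limit is at least $F_{\rm hom}$, and its bulk density satisfies $f(x,\cdot)=f_{\rm hom}$ for a.e. $x$.*
2. *If $\tau_\infty=0$, the whole sequence $F_\varepsilon(\cdot,\Omega)$ Γ-converges to $F_{\rm hom}$.*

**Remarks.**

(a) Periodic potentials correspond to a finite probability space. Finite range gives $\tau_\infty=0$, and (Hψ1), (Hψ2) imply (C). So Theorem 3 applies whenever [BBC, Theorem 4.3] does. For periodic energies with a fixed period, (C) always holds along a subsequence, by (10), (11) below and a diagonal argument.

(b) A new example is
$$\phi_i^\varepsilon(z)=\sum_X a_X(S_i\omega)\min\Big\{\max_{b\in X}|D_{0b}z(i)|^p,\frac1\varepsilon\Big\}.$$
The sum is over finite nonempty $X\subset\mathbb Z^n\setminus\{0\}$ with $i+X\subset\Omega_\varepsilon$. Assume $a_X\ge0$, $a_{\{e_k\}}\ge c_0$ and $\sum_X\|a_X\|_\infty\,\#X\,\max_{b\in X}|b|<\infty$. Then (A3) holds with $c_s(0,b)=\sum\{\|a_X\|_\infty:b\in X\not\subset\Lambda_s\}$, and $\tau_\infty=0$. Condition (C) follows by dominated convergence.

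(c) The condition $\tau_\infty=0$ cannot be omitted. Take $n=d=1$, $p=2$, $R=\lfloor\varepsilon^{-1/2}\rfloor$ and Braides' energy
$$\min\{|D_{01}z(i)|^2,1/\varepsilon\}+\sqrt\varepsilon\min\{|D_{0R}z(i)|^2,1/\varepsilon\}.$$
The second term vanishes in both limits in (C), so $g_{\rm hom}=1$. The true surface density is $\min\{1+|\zeta|^2,2\}$; see [Br] and [BBC, §5.3].

**Conventions.** Let $\Phi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ be 1-Lipschitz and equal to the identity on the unit ball, as in [CDSZ1]. Put $\Phi_K=K\Phi(\cdot/K)$. We use standard facts on $SBV$ and $GSBV$ from [AFP].

## 3. Reducing the range

Define
$$W_\varepsilon(z,A)=\varepsilon^n\sum_{j\in A_\varepsilon}\Big(1+\sum_kw_\varepsilon(|z(j+e_k)-z(j)|)\Big).$$
Define $\widehat W_\varepsilon$ and $E_\varepsilon$ in the same way, replacing $w_\varepsilon(t)$ by $\widehat w_\varepsilon(t)=\min\{(t/\varepsilon)^p,(1+t)/\varepsilon\}$ and by $(t/\varepsilon)^p$, respectively. Note that $\widehat W_\varepsilon\le(1+2\|z\|_\infty)W_\varepsilon$.

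For a nearest-neighbour bond $h$, let $t_h$ be the modulus of the increment of $z$ along it. The bond is *broken* if $(t_h/\varepsilon)^p>1/\varepsilon$.

**Lemma 4.** *Let $\Pi$ be a shortest lattice path from $i+a$ to $i+b$, of length $\ell$. Let $\Pi'$ be a path from $j$ to $j'$ of length at most $2n/\varepsilon$. Then*
$$|D_{ab}z(i)|^p\le \frac C\ell\sum_{h\in\Pi}(t_h/\varepsilon)^p,\tag{3}$$
$$\min\{|D_{ab}z(i)|^p,1/\varepsilon\}\le C\sum_{h\in\Pi}w_\varepsilon(t_h),\tag{4}$$
$$\min\Big\{|D_{ab}z(i)|^p,\frac{1+|z(j)-z(j')|}{\varepsilon}\Big\}\le C\sum_{h\in\Pi\cup\Pi'}\widehat w_\varepsilon(t_h).\tag{5}$$

*Proof.* Estimate (3) is Jensen's inequality. It gives (4) and (5) if $\Pi$ has no broken bond.

A broken bond has $w_\varepsilon(t_h)=1/\varepsilon$ and $\widehat w_\varepsilon(t_h)\ge\max\{1,t_h\}/\varepsilon$. If $\Pi$ has one, (4) follows. The right side of (5) then controls $1/\varepsilon$ and the broken increments of $\Pi'$ divided by $\varepsilon$. The sum $X$ of the unbroken increments of $\Pi'$ satisfies
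$$X/\varepsilon\le1/\varepsilon+X^p/\varepsilon\le1/\varepsilon+(2n)^{p-1}\sum_{h\in\Pi'}\widehat w_\varepsilon(t_h).\qquad\square$$

Put $\pi_{i,r}(j)=i+\pi_r(j-i)$ and $\phi_i^{\varepsilon,r}(z)=\phi_i^\varepsilon(z\circ\pi_{i,r})$. Let $F_\varepsilon^r$ be the corresponding energy, and $F^\infty_\varepsilon=F_\varepsilon$.

By (A3) and a diagonal argument, there are integers $R_\varepsilon\to\infty$ with
$$\varepsilon R_\varepsilon\to0,\qquad o_\varepsilon:=\frac{\tau_\varepsilon(R_\varepsilon/2)}{\varepsilon R_\varepsilon}\to0 .$$
We assume $\varepsilon R_\varepsilon\le 1$. Put
$$A^+=A+[-\varepsilon R_\varepsilon,\varepsilon R_\varepsilon]^n,\qquad\mu_\varepsilon(r)=\sum_{r/2\le s\le r}\sum_{a,b}c_s^\varepsilon(a,b).$$

**Lemma 5.** *Let $z$ be bounded, $A\subset\Omega$, $0\le r\le R_\varepsilon$ and $r<r'\le\infty$. With $C$ independent of $z,A,r,r',\varepsilon$,*
$$F_\varepsilon(z,A)\le F_\varepsilon^r(z,A)+C\tau_\varepsilon(r/2)\widehat W_\varepsilon(z,A^+)+C(1+\|z\|_\infty)o_\varepsilon,\tag{6a}$$
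$$F_\varepsilon(z,A)\le F_\varepsilon^r(z,A)+\frac{C}{r+1}E_\varepsilon(z,A^+)+C(1+\|z\|_\infty)o_\varepsilon,\tag{6b}$$
$$F^r_\varepsilon(z,A)\le F_\varepsilon^{r'}(z,A)+C(1+\|z\|_\infty)\mu_\varepsilon(r)W_\varepsilon(z,A^+).\tag{6c}$$
*In particular,*
$$F_\varepsilon(z,A)\le C\widehat W_\varepsilon(z,A^+)+C(1+\|z\|_\infty)o_\varepsilon.\tag{7}$$
*Under (B), $\widehat W_\varepsilon$ can be replaced by $W_\varepsilon$.*

*Proof.* Let $r_0=r$ and $r_{k+1}=\min\{2r_k+1,R_\varepsilon\}$, stopping at $R_\varepsilon$. For $r_k<R_\varepsilon$, the sets $I_k=[r_k/2,r_k]\cap\mathbb Z$ are pairwise disjoint, and $\#I_k\ge(r_k+1)/2$.

Fix $i$. The configurations $z\circ\pi_{i,r_{k+1}}$ and $z\circ\pi_{i,r_k}$ agree on $i+\Lambda_s$ for each $s\in I_k$. Put $a'=\pi_{r_{k+1}}a$, $b'=\pi_{r_{k+1}}b$ and $b''=\pi_{r_k}b$. Since $|a'-b'|\le|a-b|$, (A3) gives
$$\phi_i^{\varepsilon,r_{k+1}}(z)-\phi_i^{\varepsilon,r_k}(z)\le\sum_{a,b}c_s^\varepsilon(a,b)\Big(1+\min\Big\{|D_{a'b'}z(i)|^p,\frac{1+|z(i+b')-z(i+b'')|}\varepsilon\Big\}\Big),$$
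where $D_{a'b'}=0$ if $a'=b'$.

Join $a'$ to $b'$, and $b'$ to $b''$, by shortest paths. They lie in $\Lambda_{r_{k+1}}$ and have at most $C(r_k+1)$ bonds. Apply (5) to their translates by $i$, and sum over $i\in A_\varepsilon$ with weight $\varepsilon^n$. Each bracket then contributes at most $C(r_k+1)\widehat W_\varepsilon(z,A^+)$. Averaging over $s\in I_k$ cancels the factor $r_k+1$:
$$F_\varepsilon^{r_{k+1}}(z,A)-F_\varepsilon^{r_k}(z,A)\le C\mu_\varepsilon(r_k)\widehat W_\varepsilon(z,A^+).$$
By disjointness of the $I_k$, $\sum_k\mu_\varepsilon(r_k)\le\tau_\varepsilon(r/2)$.

Next compare $z$ with $z\circ\pi_{i,R_\varepsilon}$. Bound the minimum in (A3) by $(1+2\|z\|_\infty)/\varepsilon$ and average over $s\in[R_\varepsilon/2,R_\varepsilon]$. The error is at most $C(1+\|z\|_\infty)o_\varepsilon$. This proves (6a). The case $r=0$ and (A1) give (7). Under (B), use (4) instead of (5).

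Using (3) instead, step $k$ costs at most $C(r_k+1)^{-1}E_\varepsilon(z,A^+)$. Summing over $k$ gives (6b).

For (6c), apply (A3) with $z\circ\pi_{i,r}$ on the left and $z\circ\pi_{i,r'}$ on the right ($z$ itself if $r'=\infty$). The minimum is at most
$$(1+2\|z\|_\infty)\min\{|D_{\pi_ra,\pi_rb}z(i)|^p,1/\varepsilon\}.$$
Use (4), sum over $i$, and average over $s\in[r/2,r]$. ∎

## 4. A fundamental estimate from (A1)–(A3) alone

We use De Giorgi's averaging method. We truncate only inside the transition layer, and attach that layer by sharp cuts at a random position.

**Lemma 6.** *Let $U,A,B\subset\Omega$ be open, and let $\theta:\mathbb R^n\to[0,1]$ be Lipschitz, with*
$$U\cap\{\theta>0\}\subset A,\qquad U\cap\{\theta<1\}\subset B,\qquad D:=U\cap\{0<\theta<1\}\Subset A\cap B .$$
*Let $u_\varepsilon\to u$ and $v_\varepsilon\to u$, with $F_\varepsilon(u_\varepsilon,A)+F_\varepsilon(v_\varepsilon,B)$ bounded. Then there is $z_\varepsilon\to u$, equal to $u_\varepsilon$ where $\theta=1$ and to $v_\varepsilon$ where $\theta=0$, such that*
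$$F_\varepsilon(z_\varepsilon,U)\le F_\varepsilon(u_\varepsilon,A)+F_\varepsilon(v_\varepsilon,B)+o(1).$$

*Proof.* We may assume $u_\varepsilon=v_\varepsilon=0$ off $\Omega_\varepsilon$. Write $\theta_i=\theta(\varepsilon i)$, and let $L>0$ be a Lipschitz constant of $\theta$ for the sup norm. Fix an open $D'$ with $D\Subset D'\Subset A\cap B$. By (A2), $W_\varepsilon(u_\varepsilon,D')$ and $W_\varepsilon(v_\varepsilon,D')$ are bounded. Constants may depend on these bounds and on $L$.

Fix $K\ge1$ and $\delta\in(0,1/4)$, and let $t$ be uniformly distributed in $[1/4,1/2]$. Put
$$\varphi=\min\{1,(\theta-t)_+/\delta\},\qquad m=\varphi\,\Phi_K(u_\varepsilon)+(1-\varphi)\Phi_K(v_\varepsilon).$$
Let $z$ equal $v_\varepsilon$ on $\{\theta\le t\}$, $m$ on $\{t<\theta<t+\delta\}$, and $u_\varepsilon$ on $\{\theta\ge t+\delta\}$. Define
$$q=|u_\varepsilon-v_\varepsilon|+2(|u_\varepsilon|+|v_\varepsilon|)\chi_{\{\max(|u_\varepsilon|,|v_\varepsilon|)>K\}} .$$
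Any two of $u_\varepsilon,v_\varepsilon,m,z$ differ pointwise by at most $q$. Also $z=m$ wherever $q<1$, and
$$\limsup_{\varepsilon}\|q\|_{L^1}\le4\int_{\{|u|\ge K\}}|u| .$$

*The cuts.* Let $y^i\in\{v_\varepsilon,m,u_\varepsilon\}$ be the configuration used at site $i$. For a.e. $t$ we have $z=y^i$ on $i+\Lambda_{s(i)}$, where
$$s(i)=\big\lfloor \operatorname{dist}(\theta_i,\{t,t+\delta\})/(\varepsilon L)\big\rfloor .$$
Each value of $s(i)$ has probability at most $16\varepsilon L$. By (A3), the mean of $\varepsilon^n\sum_{i\in U_\varepsilon}(\phi_i^\varepsilon(z)-\phi_i^\varepsilon(y^i))$ is therefore at most
$$C\sum_{s,a,b}c_s^\varepsilon(a,b)\,\varepsilon^n\sum_i\Big(\varepsilon+\sup_t\min\{\varepsilon|D_{ab}z(i)|^p,1\}+q(i+b)\Big).\tag{8}$$
The inner sum is over those $i\in U_\varepsilon$ for which $s(i)=s$ can occur. (No measurability of $\phi_i^\varepsilon$ is needed, since only the explicit upper bounds are averaged.)

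Fix a small $\sigma>0$. The terms of (8) with $\max\{s,|a|,|b|\}>\sigma/\varepsilon$ sum to $o(1)$ by (A3). In the other terms only $i\in D_\varepsilon$ occur, and shortest paths from $i+a$ to $i+b$ stay in $D'_\varepsilon$. We have
$$|D_{ab}m|\le|D_{ab}u_\varepsilon|+|D_{ab}v_\varepsilon|+CK/\delta .$$
So the supremum in (8) is at most
$$C\min\{\varepsilon|D_{ab}u_\varepsilon(i)|^p,1\}+C\min\{\varepsilon|D_{ab}v_\varepsilon(i)|^p,1\}+C\varepsilon(K/\delta)^p+q(i+a)+q(i+b).$$
By (4), the first two terms sum over $i$, with weight $\varepsilon^n$, to at most $C\varepsilon|a-b|\le C\sigma$. Thus (8) is at most $C(\|q\|_{L^1}+\sigma)+o(1)$.

*The layer.* Let $\Sigma=U\cap\{t<\theta<t+\delta\}$. By (7) and the discrete product rule,
$$F_\varepsilon(m,\Sigma)\le CK\Big(W_\varepsilon(u_\varepsilon,\Sigma^+)+W_\varepsilon(v_\varepsilon,\Sigma^+)+\delta^{-p}\|\Phi_K(u_\varepsilon)-\Phi_K(v_\varepsilon)\|_{L^p}^p+o_\varepsilon\Big).$$
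For small $\varepsilon$ we have $\Sigma^+\subset D'\cap\{t-\delta<\theta<t+2\delta\}$. Each site lies in this set with probability at most $12\delta$. So the mean of the right side is at most $CK\delta+o(1)$.

The remaining sites of $U$ have $y^i=u_\varepsilon$ and lie in $A$, or have $y^i=v_\varepsilon$ and lie in $B$. Hence some $t=t_\varepsilon$ gives the required inequality up to $C(\|q\|_{L^1}+\sigma+K\delta)+o(1)$. Also $\|z-u_\varepsilon\|_{L^1}\le\|q\|_{L^1}$. Choose $K$ large, then $\delta$ and $\sigma$ small, and take a diagonal sequence. ∎

## 5. Proof of Theorem 1

Put
$$\mathcal M(u,A)=\int_A(1+|\nabla u|^p)\,dx+\int_{J_u\cap A}(1+|[u]|)\,d\mathcal H^{n-1},$$
and let $\mathcal M_0$ be the same expression without $|[u]|$. We use two known results.

*Coercivity* ([R, Lemma 3.3]; [BBC, Proposition 3.3]). Assume (A2). If $A\Subset\Omega$ is Lipschitz and $F'(u,A)<\infty$, then $u\in GSBV^p(A)$ and $F'(u,A)\ge c(\mathcal M_0(u,A)-|A|)$.

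*Representation* ([BFLM, Theorem 1]). Let $G(u,A)$, for $u\in SBV^p$, be a measure in $A$. Suppose it is local, $L^1$-lower semicontinuous and invariant under adding constants, and that $c(\mathcal M(u,A)-|A|)\le G(u,A)\le C\mathcal M(u,A)$. Then $G$ is an integral of the form in (1), with densities given by (2) with $G$ in place of $I$.

**Step 1: a limit measure.** By [DM, Theorems 8.5 and 16.9], pass to a subsequence along which $F_\varepsilon(\cdot,\Omega)$ Γ-converges and
$$F(u,A):=\sup_{A'\Subset A}F'(u,A')=\sup_{A'\Subset A}F''(u,A')$$
for all $u\in L^1$ and all open $A$. Then $F$ is lower semicontinuous and translation invariant in $u$. It is increasing, inner regular and superadditive in $A$. Coercivity passes to $F$ on all open sets, so the Γ-limit is infinite outside $GSBV^p$.

Let $U\Subset A\cup B$. Choose $A'\Subset A$ and $B'\Subset B$ covering $\overline U$. Choose $\theta=1$ near $\overline U\setminus B'$ and $\theta=0$ near $\overline U\setminus A'$. Lemma 6 gives $F''(u,U)\le F''(u,A')+F''(u,B')$. So $F(u,\cdot)$ is subadditive. By the De Giorgi–Letta criterion [DM, Theorem 14.23], it extends to a Borel measure.

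**Step 2: locality.** Let $u=v$ a.e. in $A$, let $A'\Subset A''\Subset A$, and let $u_\varepsilon\to u$ and $v_\varepsilon\to v$ vanish off $\Omega_\varepsilon$. Put $z_\varepsilon=u_\varepsilon$ on $A''_\varepsilon$ and $z_\varepsilon=v_\varepsilon$ elsewhere. Then $z_\varepsilon\to v$. Averaging (A3) over $s\in[R_\varepsilon/2,R_\varepsilon]$ gives
$$F_\varepsilon(z_\varepsilon,A')\le F_\varepsilon(u_\varepsilon,A')+Co_\varepsilon(1+\|z_\varepsilon-u_\varepsilon\|_{L^1}).$$
Hence $F(v,A)\le F(u,A)$, and equality follows by symmetry.

**Step 3: upper bound and inner regularity.** Let $u\in SBV^p\cap L^\infty$ and let $A$ be Lipschitz. By local reflection, $u|_A$ has a compactly supported extension $\tilde u\in SBV^p(\mathbb R^n)\cap L^\infty$ with $\mathcal H^{n-1}(J_{\tilde u}\cap\partial A)=0$. We claim that
$$F''(u,B)\le C\mathcal M(\tilde u,\overline B)\qquad\text{for every open }B\subset A.\tag{9}$$

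As in [Ch], consider $z^\xi(i)=\tilde u(\varepsilon(i+\xi))$ for $\xi\in[0,1)^n$. By slicing, for a.e. $x$,
$$\widehat w_\varepsilon(|\tilde u(x+\varepsilon e_k)-\tilde u(x)|)\le1+\frac1\varepsilon\int_0^\varepsilon|\nabla\tilde u(x+te_k)|^pdt+\frac1\varepsilon\sum_{J_{\tilde u}\cap[x,x+\varepsilon e_k]}(1+|[\tilde u]|).$$
Integrating in $x$ gives
$$\limsup_\varepsilon\int\widehat W_\varepsilon(z^\xi,B^+)\,d\xi\le C\mathcal M(\tilde u,\overline B).$$
Also $\int\|z^\xi-\tilde u\|_{L^1}d\xi\to0$. Choose $\xi_\varepsilon$ at which both integrands are at most three times their means.

Use $z^{\xi_\varepsilon}$ at the sites within sup-distance $\varepsilon(R_\varepsilon+1)$ of $A$. Elsewhere use any uniformly bounded approximation of $u$. The resulting sequence converges to $u$, and (7) gives (9).

Taking $A=\Omega$ in (9), then using $\Phi_K(u)$ and lower semicontinuity, we obtain $F\le C\mathcal M$ on $SBV^p$. Under (B), the same argument gives $F\le C\mathcal M_0$ on $GSBV^p\cap L^1$.

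Return to bounded $u$ and Lipschitz $A$. Let $A'\Subset A''\Subset A$. Apply Lemma 6 with $U=A$ and with $\theta$ supported in $A''$ and equal to $1$ near $\overline{A'}$. Together with (9) this gives
$$F''(u,A)\le F''(u,A'')+F''(u,A\setminus\overline{A'})\le F(u,A)+C\mathcal M(\tilde u,\overline A\setminus A').$$
The last term tends to $0$ as $A'\uparrow A$. So $F'(u,A)=F''(u,A)=F(u,A)$.

**Step 4: representation on $SBV^p$.** As in [CDSZ1, BBC], put
$$G_\sigma(u,A)=F(u,A)+\sigma\int_{J_u\cap A}|[u]|\,d\mathcal H^{n-1}.$$
Along $L^1$-convergent sequences with $G_\sigma$ bounded, the jump parts of the derivatives converge weakly\*, by coercivity and [AFP, Theorem 4.7]. So $G_\sigma$ is lower semicontinuous, and [BFLM] applies.

The densities of $G_\sigma$ decrease as $\sigma\downarrow0$. Their limits $f,g$ represent $F$ on $SBV^p$. Testing (2) with the datum gives $f\le C(1+|M|^p)$ and $g\le C(1+|\zeta|)$. Under (B) it gives $g\le C$.

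For $u\in GSBV^p\cap L^1$ and Lipschitz $A$, Step 3 and lower semicontinuity give
$$F(u,A)\le F'(u,A)\le F''(u,A)\le\liminf_{K\to\infty}I(\Phi_K(u),A).$$
At almost every point, the integrands of $I(\Phi_K(u),A)$ eventually equal those of $I(u,A)$. For $u\in SBV^p$, dominated convergence now proves (1).

**Step 5: the case (M).** Composition with a 1-Lipschitz map does not increase $F$. So competitors in (2) may be taken uniformly bounded, and for these $G_\sigma\le(1+C\sigma)F$ by coercivity. This proves (2).

Composing with a linear contraction shows that $g$ is nondecreasing in $|\zeta|$. Together with dominated convergence in the bulk term, this gives $\limsup_KI(\Phi_K(u),A)\le I(u,A)$. By Fatou's lemma,
$$I(u,A)\le\liminf_KF(\Phi_K(u),A)\le F(u,A).$$
So (1) holds on $GSBV^p\cap L^1$.

**Step 6: the case (B).** Dominated convergence gives $I(\Phi_K(u),A)\to I(u,A)$. It remains to show $I(u,A)\le F(u,A)$.

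For a bounded smooth open $V\subset\mathbb R^n$, locality, the measure property and $F\le C\mathcal M_0$ give
$$F(u\chi_{\Omega\setminus V},A)\le F(u,A)+C\big(|V|+\mathcal H^{n-1}(\partial V)\big).$$
Approximate by smooth sets [AFP, Theorem 3.42], and use lower semicontinuity and the trace inequality on $\partial\Omega$. For every $V\subset\Omega$ of finite perimeter we get
$$F(u\chi_{\Omega\setminus V},A)\le F(u,A)+C\big(|V|+\operatorname{Per}(V;\Omega)\big).$$

Take $V_K=\{|u|>K\}$. The coarea formula gives
$$\int_k^{k+1}\operatorname{Per}(V_K;\Omega)\,dK\le\int_{\{|u|>k\}}|\nabla u|\,dx+\mathcal H^{n-1}\big(J_u\cap\{\max|u^\pm|\ge k\}\big).$$
The right side tends to $0$ as $k\to\infty$. So $|V_K|+\operatorname{Per}(V_K;\Omega)\to0$ along some sequence $K\to\infty$. Along it, $u\chi_{\Omega\setminus V_K}\in SBV^p$, and its integrands eventually agree with those of $u$ at almost every point. Step 4 and Fatou's lemma give $I(u,A)\le F(u,A)$. ∎

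## 6. Proof of Proposition 2

Let $\Omega=(-2,2)^2$ and $\varepsilon=2^{-m}$. For $k\ge1$ let $Y_k=[2^{-k},2^{1-k})\times[0,2^{-k})$, and put
$$u=\sum_{k\ge1}3^k\chi_{Y_k}\in GSBV^p\cap L^1,\qquad u_\varepsilon=\sum_{k=1}^m3^k\chi_{Y_k}.$$
For an oriented nearest-neighbour bond $h$, let $\Delta_hz$ be the signed increment of $z$. Put $Z_h=\{0,\Delta_hu_\varepsilon\}$, with one exception: $Z_h=\{0\}$ for the bond joining the single cell $Y_m$ to the cell below it.

Let $\phi_i^\varepsilon$ be the sum, over the bonds $h=(i,i+e_k)$ contained in $\Omega_\varepsilon$, of
$$V_h(z)=\min\Big\{|\Delta_hz/\varepsilon|^p,\ \frac{1+\operatorname{dist}(\Delta_hz,Z_h)}\varepsilon\Big\}.$$
Then
$$\operatorname{dist}(\Delta_hz,Z_h)/\varepsilon-1\le V_h(z)\le(1+\operatorname{dist}(\Delta_hz,Z_h))/\varepsilon .$$
This gives (A3) with $c^\varepsilon_0(0,e_k)=1$ and all other coefficients zero. (A1) and (A2) are clear. Testing with $u_\varepsilon$ gives $F''(u,\Omega\setminus\overline{B_\rho(0)})\le C$, independently of $\rho$.

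Suppose $z_\varepsilon\to u$ with $F_\varepsilon(z_\varepsilon,\Omega)\le C$ along a subsequence. Then
$$\varepsilon\sum_h\operatorname{dist}(\Delta_hz_\varepsilon,Z_h)\le C .$$
In particular, the total variation of $z_\varepsilon$ is uniformly bounded in the interior of each $Y_k$ and in $(0,1)\times(-1,0)$.

Let $3^kx_k$ be the mean of $z_\varepsilon$ on $Y_k$. By the scale-invariant Poincaré trace inequality, the inner trace on $\partial Y_k$ is within $C$ of $3^kx_k$ in $L^1(\partial Y_k)$. The trace from below on $(0,1)\times\{0\}$ is bounded in $L^1$. Now use the bonds across the bottom of $Y_k$, and across the side shared by $Y_k$ and $Y_{k+1}$. For $k<m$ we obtain
$$\operatorname{dist}(x_k,\{0,1\})+\operatorname{dist}(3x_{k+1}-x_k,\{0,2\})\le C(2/3)^k,$$
and the exceptional bond gives $|x_m|\le C(2/3)^m$.

Fix $k_0$ with $C(2/3)^{k_0}\le1/10$. Let $k_0\le k<m$ and $|x_k-1|\le1/10$. Then $|x_{k+1}|\le1/10$ is impossible, since it would give $3x_{k+1}-x_k\le-6/10$. So $|x_{k+1}-1|\le1/10$. By $L^1$ convergence, $x_{k_0}\to1$. Induction gives $|x_m-1|\le1/10$ for large $m$, a contradiction. ∎

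## 7. Proof of Theorem 3

We use the following consequence of the multiparameter ergodic theorem.

**(E)** If an event $\mathcal G$ has positive probability, then almost surely, for every ball $B$ and all large $T$, some $k\in TB\cap\mathbb Z^n$ has $S_k\omega\in\mathcal G$.

### 7.1 Finite-range potentials

Fix $r\ge1$. Until §7.5, constants may depend on $r$ and on the data $M,t,\zeta$. Call $i+\Lambda_r$ the *window* of $i$, and let $\operatorname{osc}_iy$ be the diameter of $y(i+\Lambda_r)$. Define
$$B_i^\varepsilon(y)=\phi_i^{\varepsilon,r}(\varepsilon y),\quad H_i^\varepsilon(y)=\varepsilon\phi_i^{\varepsilon,r}(y),\quad B_i^0(y)=\psi^b(S_i\omega,y^{i,r}),\quad H_i^0(y)=\psi^s(S_i\omega,y^{i,r}).$$
The last two are defined for rational $y$.

The potentials $B_i^\varepsilon$ and $H_i^\varepsilon$ depend only on the window and are translation invariant. They are also *monotone*: they do not increase if no distance between two values in the window increases. Away from $\partial\Omega$, (A2) and the case $s=0$ of (A3) give
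$$c_0\sum_k\min\{|y(i+e_k)-y(i)|^p,1/\varepsilon\}\le B_i^\varepsilon(y)\le C\big(1+(\operatorname{osc}_iy)^p\big),\tag{10}$$
$$c_0\sum_k\min\{\varepsilon^{1-p}|y(i+e_k)-y(i)|^p,1\}\le H_i^\varepsilon(y)\le C\varepsilon+C(1+\operatorname{osc}_iy)\chi_{\{\operatorname{osc}_iy>0\}}.\tag{11}$$

Almost surely, $B_i^0$ and $H_i^0$ have the same properties, with the bounds obtained by letting $\varepsilon\to0$. Indeed, these properties are countably many inequalities. If one failed by a fixed margin with positive probability, (E) would contradict (C).

### 7.2 The cell limits

**Lemma 7.** *Almost surely, the limits $\beta_r(M)$ and $\gamma_r(t,\nu)$ exist for all rational $M,t$ and all $\nu$, and are deterministic. For every $x\in\mathbb R^n$, they are unchanged if the cube and the datum are translated by $Tx$.*

*Proof.* We follow the scheme of [ACR, CDSZ2]. The infima are over countable sets, so they are measurable.

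For $O\in O(n)$, let $\Gamma(O,x,T)$ be the surface infimum in $x+TO[-\frac12,\frac12)^n$, with datum $t\chi_{\{(j-x)\cdot Oe_n\ge0\}}$. By monotonicity we may restrict to values in $[0,t]$.

*Comparison.* There is $C_1=C_1(n)$ with the following property. Let $\kappa$ be small and $T\ge T(\kappa,r)$. If
$$|O-O'|\le\kappa,\qquad|x-x'|\le\kappa T,\qquad1-2C_1\kappa\le T'/T\le1-C_1\kappa,$$
then
$$\Gamma(O,x,T)\le\Gamma(O',x',T')+C\kappa T^{n-1}.\tag{12}$$
Indeed, all sites of the smaller cube are free in the larger one. Extend a competitor on the smaller cube by the datum of the larger. Additional energy arises only at two kinds of sites:

- those outside the smaller cube and within $\sqrt n\,r$ of the new interface;
- those within $\sqrt n\,r$ of the boundary of the smaller cube and within $C\kappa T$ of the new interface.

There are at most $C\kappa T^{n-1}$ such sites, and each costs at most $C$. The same argument allows us to interchange open and half-open cubes.

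*Rational frames.* Let $O$ be rational. Choose an integer $q>2\sqrt n\,r$ such that $qO$ has integer entries. For a half-open box $J\subset\mathbb R^{n-1}$ with integer vertices and longest side $\ell$, let $X_J$ be the surface infimum in $qO(J\times[-\ell/2,\ell/2))$, with interface $(Oe_n)^\perp$.

Then $0\le X_J\le C|J|$, and $X$ is stationary under the shifts $S_{qO(k,0)}$, $k\in\mathbb Z^{n-1}$. It is subadditive under partitions of $J$. To see this, patch the competitors together and use the datum elsewhere. No window centred outside a piece contains a free site of that piece, and the leftover sites have constant windows.

The subadditive ergodic theorem [AK] states that for such a process $m^{1-n}X_{[0,m)^{n-1}}$ converges almost surely. Thus $T^{1-n}\Gamma(O,Tx_O,T)$ converges along $T\in q\mathbb N$, where $x_O=O(\frac12,\dots,\frac12,0)$. For $n=1$ this holds because the infimum is nonincreasing for large $T$. By (12) the limit is invariant under every $S_k$, so it is a constant $\gamma(O)$.

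*All centres and frames.* By Egorov's theorem, this convergence is uniform on an event $\mathcal G$ of positive probability. Given $x$ and $\kappa$, (E) provides, for large $T$, cubes centred within $\kappa T$ of $Tx$ that are translates of the cubes above by some $k$ with $S_k\omega\in\mathcal G$. We can choose one slightly smaller and one slightly larger than $T$, as (12) requires.

It follows that for $|O'-O|\le\kappa$, all limit points of $T^{1-n}\Gamma(O',Tx,T)$ lie within $C\kappa$ of $\gamma(O)$. Rational matrices are dense in $O(n)$, so the surface statement follows.

*Bulk.* By the same patching, the bulk infimum is a stationary subadditive process on boxes of $\mathbb R^n$, bounded by a constant times the volume. Enlarging a cube costs at most $C$ per added site, which replaces (12). The argument is then identical. ∎

### 7.3 Reduction to finitely many patterns

Rounding through the coarea formula goes back to [BDV], and is usually combined with continuity of the potential in the jump. Here we also shrink by a factor $\lambda<1$ and randomize the scale. Monotonicity then replaces continuity.

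**Lemma 8.** *Let $\lambda\in(0,1)$, $\delta>0$ and $N\in\mathbb N$. There is a random map $\mathcal R:\mathbb R^d\to\lambda2^{-N}\delta\,\mathbb Z^d$ such that $|\mathcal Rx-\lambda x|\le\sqrt d\,\delta$, $\mathcal Rx=\lambda x$ on $\delta\mathbb Z^d$, and*
$$\operatorname{Prob}\big(|\mathcal Rx-\mathcal Rx'|>|x-x'|\big)\le\frac{C(\lambda,d)}N\min\Big\{1,\frac{2^N|x-x'|}\delta\Big\}.$$

*Proof.* Choose $k\in\{1,\dots,N\}$ and $\xi\in[0,1)^d$ uniformly and independently. Put $\delta_k=2^{-k}\delta$ and $\mathcal Rx=\lambda\delta_k\lfloor x/\delta_k+\xi\rfloor$, componentwise. Only the last claim needs proof.

Let $\Delta=|x-x'|$. We have $|\mathcal Rx-\mathcal Rx'|\le\lambda(\Delta+\sqrt d\,\delta_k)$. So the distance can increase only if $\Delta/\delta_k<\sqrt d/(1-\lambda)$. Given $k$, the probability that $\mathcal Rx\ne\mathcal Rx'$ is at most $\sqrt d\,\Delta/\delta_k$. The relevant numbers $\Delta/\delta_k$ form a geometric sequence whose largest term is at most $\min\{\sqrt d/(1-\lambda),2^N\Delta/\delta\}$. Sum them and divide by $N$. ∎

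In the next lemma $\varepsilon Q\Subset\Omega$ is a fixed cube of side $\rho$, and $T=\rho/\varepsilon$. For $*\in\{\varepsilon,0\}$ write $B^*(y)=\sum_{i\in Q\cap\mathbb Z^n}B_i^*(y)$, and define $H^*$ likewise. When $*=0$, $y$ and $t$ are understood to be rational. "Datum $t$" means the jump of size $t$ across the mid-plane of $Q$.

**Lemma 9.** *Fix $\eta,E>0$.*

*(a) Let $M$ and $\lambda\in(0,1)$ be rational. For small $\rho$, and then small $\varepsilon$, the following holds. If $y$ has datum $Mj$ and $B^*(y)\le ET^n$, there is a rational $y'$ with datum $\lambda Mj$, Lipschitz uniformly in $\varepsilon$, such that*
$$\max\{B^\varepsilon(y'),B^0(y')\}\le B^*(y)+\eta T^n .$$

*(b) Let $0<t'<t$ with $t'$ rational. For small $\rho$, and then small $\varepsilon$, the following holds. If $y$ is scalar with datum $t$ and $H^*(y)\le ET^{n-1}$, there is $y'$ with datum $t'$, with values in a finite subset of $\mathbb Q$ independent of $\varepsilon$, such that*
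$$\max\{H^\varepsilon(y'),H^0(y')\}\le H^*(y)+\eta T^{n-1}.$$

*Proof of (a).* We first apply Lipschitz truncation, in the manner of [AF, FMP].

If $*=\varepsilon$, project the free values of $y$ onto a ball of radius $CT$ that contains the datum on $Q+[-r,r]^n$. By monotonicity the energy does not increase.

Put $v(j)=y(j)-Mj$ and $G(j)=\sum_k|v(j+e_k)-v(j)|$. Then $G$ is supported in $Q$. Write $G=G_1+G_2$, where $G_2$ collects the bonds with $|y(j+e_k)-y(j)|^p>1/\varepsilon$ if $*=\varepsilon$, and $G_2=0$ if $*=0$. By (10),
$$\sum G_1^p\le CT^n,\qquad\sum G_2\le CT\cdot\varepsilon T^n=C\rho T^n .$$

Let $\mathsf M$ be the maximal operator over the cubes $j+\Lambda_s$. The Poincaré inequality and dyadic telescoping show that the average of $|v-v(j)|$ over $j+\Lambda_s$ is at most $Cs\,\mathsf MG(j)$.

Hence $v$ is $CL$-Lipschitz on the union of $\{\mathsf MG\le L\}$ and the non-free sites. For two points of $\{\mathsf MG\le L\}$, compare averages over nested cubes. If one point $j'$ is not free, use that $v$ vanishes on at least half of each cube $j'+\Lambda_s$. This holds because the free sites are the lattice points of a convex set.

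The strong $(p,p)$ and weak $(1,1)$ maximal inequalities give
$$\sum_{k\ge1}2^{kp}\,\#\{\mathsf MG_1>2^{k-1}\}\le CT^n,\qquad\#\{\mathsf MG_2>1\}\le C\rho T^n .$$
So, given $N_1$, some $L=2^k$ with $1\le k\le N_1$ satisfies
$$L^p\,\#\{\mathsf MG>L\}\le C(N_1^{-1}+2^{pN_1}\rho)T^n .$$
Extend $v$ from the set above to a $CL$-Lipschitz map $v_1$ on $\mathbb Z^n$, rational if $*=0$. Put $y_1=Mj+v_1$. Only windows that meet $\{\mathsf MG>L\}$ change. By (10),
$$B^*(y_1)\le B^*(y)+C(N_1^{-1}+2^{pN_1}\rho)T^n .$$

Choose a rational $\delta\le1$ with $M\in\delta\mathbb Z^{d\times n}$, and put $y'=\mathcal R\circ y_1$. It has datum $\lambda Mj$ and is $C2^{N_1}$-Lipschitz. By monotonicity, the energy increases only at sites whose window contains a pair of values whose distance increases. By Lemma 8, some realization of $\mathcal R$ has at most $CT^n/N$ such sites. Each costs at most $C2^{pN_1}$. Choose $N_1$ large, then $N$ large and $\rho$ small. This gives $B^*(y')\le B^*(y)+\eta T^n/2$.

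The patterns $(y')^{i,r}-y'(i)$ lie in a finite set independent of $\varepsilon$. So (C) gives $|B^\varepsilon(y')-B^0(y')|=o(T^n)$.

*Proof of (b).* Truncate $y$ to $[0,t]$. Choose rational $\lambda,\delta$ with $\lambda t-\delta\ge t'$. Put $y'=\min\{\mathcal R\circ y,t'\}$, using Lemma 8 with $d=1$. Then $y'$ has datum $t'$, and its values lie in a finite subset of $[0,t']\cap\mathbb Q$.

Let $t_h$ be the increments of $y$ on the bonds in $Q+[-r,r]^n$. By (11) and the boundary condition,
$$\sum_h\min\{\varepsilon^{1-p}t_h^p,1\}\le CT^{n-1}.$$
So at most $CT^{n-1}$ of these bonds are broken. By Hölder's inequality, the unbroken ones satisfy
$$\sum t_h\le C(T^n)^{1-1/p}(\varepsilon^{p-1}T^{n-1})^{1/p}=C\rho^{1-1/p}T^{n-1}.$$

Apply Lemma 8 and the subadditivity of $\min\{1,\cdot\}$ along paths. The expected number of windows in which some distance increases is at most
$$\frac CN\sum_h\min\{1,2^Nt_h\}\le\frac CN\big(1+2^N\rho^{1-1/p}\big)T^{n-1}.$$
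Each such window costs at most $C$. Choose $N$ large and then $\rho$ small. Some realization satisfies $H^*(y')\le H^*(y)+\eta T^{n-1}/2$.

For small $\varepsilon$, every bond with a nonzero increment of $y'$ is broken. So (11) bounds the number of non-constant windows by $CT^{n-1}$. On these windows $|H_i^\varepsilon(y')-H_i^0(y')|=o(1)$ uniformly, by (C). On constant windows the difference is at most $C\varepsilon$. Thus
$$|H^\varepsilon(y')-H^0(y')|\le(o(1)+C\rho)T^{n-1}.\qquad\square$$

### 7.4 The limit at finite range

At sites whose window leaves $\Omega_\varepsilon$, replace $\phi_i^{\varepsilon,r}$ by the sum of $w_\varepsilon$ over the bonds $(i,i+e_k)$ contained in $\Omega_\varepsilon$. For small $\varepsilon$ this does not affect sets $A\Subset\Omega$.

The resulting energies satisfy (A1)–(A3) and (M), with constants independent of $r$. For (A3), push the coefficients with $s<r$ forward by $\pi_r$. Assign pairs with $\pi_ra=\pi_rb$ to $(0,e_1)$, and add $1$ to each $c^\varepsilon_0(0,e_k)$.

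Fix $\omega$ in the almost sure event found above, and fix any subsequence. Pass to a further subsequence along which:

- Theorem 1 holds for $F_\varepsilon$, with limit $F$ and densities $f,g$;
- for every $r$, Theorem 1 holds for $F_\varepsilon^r$, with $F^r,f^r,g^r,\mathbf m^r$;
- for every $s$, $\sum_{a,b}c_s^\varepsilon(a,b)$ converges.

The functions $f(x,\cdot)$ and $f^r(x,\cdot)$ are locally Lipschitz, uniformly in $x$ and $r$. Indeed, for $\kappa=|M-M'|\le1$, a cut-off between the two affine maps gives
$$\mathbf m(u_{M',x},Q_{(1+\kappa)\rho}(x))\le\mathbf m(u_{M,x},Q_\rho(x))+C\kappa\rho^n,$$
and likewise for $\mathbf m^r$, with $C$ independent of $r$.

**Lower bounds.** Let $\bar u$ be $u_{M,x}$ with $M$ rational, or $u^\nu_{\zeta,x}$. Let $U\Subset\Omega$ be the corresponding cube of side $\rho$. Take a competitor $v$ for $\mathbf m^r(\bar u,U)$, extended by $\bar u$, and a recovery sequence for it.

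By Lemma 6, glue the recovery sequence, in a thin layer inside $\partial U$, to a sequence that converges to $v$ and equals $\bar u(\varepsilon i)$ outside a compact subset of $U$. By (10) and (11), the energy of $\bar u(\varepsilon\,\cdot)$ in the layer is arbitrarily small. We obtain $z_\varepsilon$ with datum $\bar u(\varepsilon\,\cdot)$ in $U/\varepsilon$ and
$$\limsup_\varepsilon F^r_\varepsilon(z_\varepsilon,U)\le\mathbf m^r(\bar u,U)+\rho^{n+1}.$$

Apply Lemma 9 with $*=\varepsilon$, to $y=(z_\varepsilon+Mx)/\varepsilon$ in the bulk case and to $y=z_\varepsilon\cdot\zeta/|\zeta|$ in the surface case. The bound $E$ can be taken independent of $\rho$. Use Lemma 7, and let $\rho\to0$ and then $\eta\to0$. For rational $\lambda\in(0,1)$ and rational $t'<|\zeta|$ we get
$$\beta_r(\lambda M)\le f^r(x,M),\qquad\gamma_r(t',\nu)\le g^r(x,\zeta,\nu).\tag{13}$$

**Upper bounds.** Apply Lemma 9(a) with $*=0$ to near-minimizers of the bulk cell problem in $Q_\rho(x)/\varepsilon$. The configurations $z_\varepsilon=\varepsilon y'-\lambda Mx$, set to zero off $\Omega_\varepsilon$, have uniformly bounded difference quotients in $\Omega_\varepsilon$. A subsequence converges to a Lipschitz map $v$ with $v=u_{\lambda M,x}$ outside $Q_\rho(x)$. With $\rho'=(1+\eta)\rho$,
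$$\mathbf m^r(u_{\lambda M,x},Q_{\rho'}(x))\le\limsup_\varepsilon F_\varepsilon^r(z_\varepsilon,Q_{\rho'}(x))\le(\beta_r(M)+C\eta)\rho^n.\tag{14}$$

For the surface, take rational $t>t'>|\zeta|$. Apply Lemma 9(b) with $*=0$ to near-minimizers with datum $t$, and put $z_\varepsilon=y'\zeta/t'$. This does not increase distances. These functions take values in a fixed finite set and are bounded in $BV$. A subsequence converges to some $v\in SBV^p$ equal to $u^\nu_{\zeta,x}$ outside $Q^\nu_\rho(x)$. Therefore
$$\mathbf m^r(u^\nu_{\zeta,x},Q^\nu_{\rho'}(x))\le(\gamma_r(t,\nu)+C\eta+C\rho)\rho^{n-1}.$$
Letting $\rho\to0$ and then $\eta\to0$ gives
$$f^r(x,\lambda M)\le\beta_r(M),\qquad g^r(x,\zeta,\nu)\le\gamma_r(t,\nu)\quad\text{for rational }t>|\zeta|.\tag{15}$$

By (13), (15) and continuity, $f^r(x,M)=\beta_r(M)$ for rational $M$. We extend $\beta_r$ by continuity.

Put $\bar\gamma_r(\zeta,\nu)=\sup_{t<|\zeta|}\gamma_r(t,\nu)$. Then for $\lambda\in(0,1)$,
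$$g^r(x,\lambda\zeta,\nu)\le\bar\gamma_r(\zeta,\nu)\le g^r(x,\zeta,\nu).$$
Since $F^r(u,A)\le\liminf_{\lambda\uparrow1}F^r(\lambda u,A)$, it follows that for $u\in SBV^p$,
$$F^r(u,A)=\int_A\beta_r(\nabla u)\,dx+\int_{J_u\cap A}\bar\gamma_r([u],\nu_u)\,d\mathcal H^{n-1}.\tag{16}$$

### 7.5 Letting the range tend to infinity

From now on constants are independent of $r$. The limits of $\sum_{a,b}c^\varepsilon_s(a,b)$ are summable in $s$, by Fatou's lemma. Hence $\mu(r):=\lim_\varepsilon\mu_\varepsilon(r)$ tends to $0$ as $r\to\infty$.

Let $u\in SBV^p\cap L^\infty$. By (M), recovery sequences may be taken bounded by $C\|u\|_\infty$. By (A2), their $W_\varepsilon$-energy on compact subsets of $A$ is asymptotically at most $C\mathcal M(u,A)$. Apply (6c) and (6a) on sets $A'\Subset A$ and let $A'\uparrow A$. For $r<r'\le\infty$, with $F^\infty=F$,
$$F^r(u,A)\le F^{r'}(u,A)+C(1+\|u\|_\infty)\,\mu(r)\,\mathcal M(u,A),\tag{17}$$
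$$F(u,A)\le F^r(u,A)+C(1+\|u\|_\infty)\,\limsup_\varepsilon\tau_\varepsilon(r/2)\,\mathcal M(u,A).\tag{18}$$

Apply (16) and (17) to affine maps, and to pure jumps on small cubes. This gives $\limsup_r\beta_r\le\liminf_r\beta_r$ and $\limsup_r\bar\gamma_r\le\liminf_r\bar\gamma_r$. So $f_{\rm hom}$ and $g_{\rm hom}$ exist, and $f_{\rm hom}$ is locally Lipschitz. By their definition they do not depend on $\omega$ or on the subsequence.

Dominated convergence in (16), together with (17) and (18), now gives
$$F_{\rm hom}(u,A)\le F(u,A)\le F_{\rm hom}(u,A)+C(1+\|u\|_\infty)\,\tau_\infty\,\mathcal M(u,A).$$
Since $g_{\rm hom}$ is nondecreasing in $|\zeta|$, both $F$ and $F_{\rm hom}$ are continuous along the truncations $\Phi_K(u)$, as in Step 5 of §5. So $F\ge F_{\rm hom}$ on $GSBV^p\cap L^1$, with equality if $\tau_\infty=0$. The subsequence was arbitrary, so this proves part 2 and the first claim of part 1.

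It remains to identify $f$ when $\tau_\infty>0$. For small $\varepsilon$, the configurations $z_\varepsilon$ in (14) have no broken bonds in $\Omega_\varepsilon$, and they are affine there outside $Q_\rho(x)$. By (A2) and the bound $\beta_r(M)\le C(1+|M|^p)$,
$$\limsup_\varepsilon E_\varepsilon(z_\varepsilon,Q_{\rho'}(x)^+)\le C(1+|M|^p)\rho^n .$$
Combine (6b) with the second inequality in (14), and let $\rho\to0$ and then $\eta\to0$. This gives
$$f(x,\lambda M)\le\beta_r(M)+\frac{C(1+|M|^p)}{r+1}.$$
Let $\lambda\uparrow1$ and $r\to\infty$ to get $f(x,M)\le f_{\rm hom}(M)$ for rational $M$. The reverse inequality holds for a.e. $x$, because $F\ge F_{\rm hom}$ for affine maps on every open set. Continuity in $M$ completes the proof. ∎
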